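# Thin, then join: a short proof of the approximation scheme for aggregate queries under one additive inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abo-Khamis, Im, Moseley, Pruhs and Samadian proved that SumProd and SumSum queries over an acyclic join, subject to one additive inequality, can be approximated to any relative error in polynomial time. We give a short proof under the same hypotheses. The algorithm computes the join two tables at a time, deleting and reweighting rows before each step. One application of the distributive law shows that each such change barely moves the final answer. No auxiliary semiring, message-passing algorithm or propagation of errors through a computation is needed.

## 1. The theorem

Let $T_1,\dots,T_m$ be tables (sets of tuples) with at most $n\ge2$ rows each. Let $J$ be their natural join, with columns $1,\dots,d$. We assume that the join is *acyclic*: the tables are the nodes of a *join tree*, in which the tables containing any given column form a connected subtree.

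Given real-valued functions $g_i$ and a real number $L$, write $g(z)=\sum_i g_i(z_i)$, where the sum is over the columns of the tuple $z$. Given functions $F_i$ with values in a commutative semiring $(R,\oplus,\otimes,I_0,I_1)$, the *SumProd* and *SumSum* queries are

$$
Q_\otimes=\bigoplus_{x\in J,\ g(x)\le L}\ \bigotimes_{i=1}^d F_i(x_i),
\qquad
Q_\oplus=\bigoplus_{x\in J,\ g(x)\le L}\ \bigoplus_{i=1}^d F_i(x_i).
$$

The second needs only a commutative monoid $(R,\oplus,I_0)$. Empty sums are $I_0$ and empty products are $I_1$.

For $\lambda\ge1$, write $a\approx_\lambda b$ if $a/\lambda\le b\le\lambda a$. On $[0,\infty]\cup\{-\infty\}$ this relation is reflexive and symmetric, and the factors multiply along chains. Each of $0,+\infty,-\infty$ is related only to itself. The hypotheses of [1] are as follows.

- $\oplus$ *introduces no error* if $a\approx_\lambda a'$ and $b\approx_\mu b'$ imply $a\oplus b\approx_{\max(\lambda,\mu)}a'\oplus b'$.
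- $\otimes$ has *bounded error* if the same premises imply $a\otimes b\approx_{\lambda\mu}a'\otimes b'$.
- $\oplus$ is *monotone* if always $a\oplus b\ge\max(a,b)$, or always $a\oplus b\le\min(a,b)$.
- $\oplus$ is *repeatable* if $k\approx_\lambda j$ implies $k*a\approx_\lambda j*a$ for integers $k,j\ge0$. Here $k*a$ is the $\oplus$-sum of $k$ copies of $a$.

A *submatrix value* is a value $\bigoplus_{x\in X}\bigotimes_{i\in A}F_i(x_i)$, where $X\subseteq J$ and $A\subseteq\{1,\dots,d\}$ are nonempty. The *aspect ratio* is the largest ratio between two submatrix values. As in the proof in [1], only positive finite values count. Let $\Delta\ge2$ be an upper bound on it.

Following [1], we count as one step each evaluation of $F_i$, $g_i$, $\oplus$ or $\otimes$, and each arithmetic operation or comparison. These operations are assumed to take polynomial time. Section 5 treats bit lengths. Throughout, $0<\varepsilon\le1$.

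**Theorem 1 (SumProd; [1, Theorem 3]).** *Suppose that $(0,\infty)\subseteq R\subseteq[0,\infty]\cup\{-\infty\}$, that $\oplus$ is monotone and introduces no error, and that $\otimes$ has bounded error. Then a value $\widetilde Q\approx_{1+\varepsilon}Q_\otimes$ can be computed deterministically in*

$$O\big(mdnK^2\log(nK)\big)\ \text{ steps, where } K=O(\varepsilon^{-1}m\log\Delta).$$

*In particular, the time is polynomial when $\log\Delta$ is polynomially bounded.*

**Theorem 2 (SumSum; [1, Theorem 2]).** *Suppose that $R\subseteq\mathbb R$ and that $\oplus$ is repeatable and introduces no error. Then a value $\widetilde Q\approx_{1+\varepsilon}Q_\oplus$ can be computed deterministically in a number of steps polynomial in $n,m,d$ and $1/\varepsilon$.*

## 2. Previous work and what is new

These queries were introduced in [2], and both approximation schemes are due to [1]. Tziavelis et al. [4] later adapted the algorithm of [1] to quantile queries. I know of no other proof of the general theorem.

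The special case of counting knapsack solutions has deterministic schemes by Gopalan, Klivans and Meka [5] and by Štefankovič, Vempala and Vigoda [6]. These were simplified by Halman [7] and by Gawrychowski, Markin and Weimann [8], and recently accelerated in [9].

The proof in [1] builds a second semiring, whose elements are weighted multisets and whose product is convolution. It runs the Inside-Out algorithm [3] over this semiring and compresses the result of every operation. The compressed operations need not obey the semiring laws, so the error must be followed through the computation, with sums evaluated along balanced binary trees.

Our simplification is to **compress the database itself**. Every intermediate state is then a weighted database, subject to the original inequality, and we track just one number: its exact answer.

| Ingredient of the proof in [1] | Here |
|---|---|
| The Inside-Out algorithm (Section 3) | The ordinary join of two tables |
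| The second semiring and its eight axioms (Lemma 11) | Not needed |
| Correctness of the encoding in that semiring (Lemma 12) | Not needed |
| Error bounds for sketches, their sums and their convolutions (Lemmas 13, 14) | Lemma 3 |
| Error accumulation through Inside-Out and the balanced trees | A product of $2(m-1)$ equal factors |
| The bound on sketch size | Lemma 4 |

Fewer compressions also mean less accumulated error. Our SumProd bound is $O(\varepsilon^{-2}m^3dn\log^2\!\Delta\,\log(nK))$, compared with $O(\varepsilon^{-2}m^5d^2n\log^2\!\Delta\,\log^3n)$ in [1]. Section 5 shows in addition that the aspect-ratio hypothesis is automatic for inputs written in binary.

Several ideas are borrowed. Merging items with nearly equal prefix sums is the compression used in [1, 8]. Identity (1) below is a whole-database version of the convolution estimate in those papers. Rounding one layer of a structure at a time appears in [5], for branching programs.

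The proofs of Theorems 1 and 2 use only one outside result, a textbook fact [10, 11]. For an acyclic join, one can find a join tree and delete all input rows that occur in no row of $J$, using two passes of semijoins, in $O(mdn\log n)$ steps.

## 3. Proof of Theorem 1

### The algorithm

In a *weighted database*, each row $r$ of each table has a weight $w(r)\in R$. When tables are joined, each resulting row gets the $\otimes$-product of the weights of its constituent rows. The *value* of the database is

$$\mathrm{val}=\bigoplus_{x:\ g(x)\le L}w(x),$$

where $x$ ranges over the join of all its tables. Replacing two tables by their join does not change the value.

To weight the input, assign each column to one table containing it. Give each row $r$ the weight $\bigotimes_iF_i(r_i)$, taken over the columns assigned to its table. Then $\mathrm{val}=Q_\otimes$.

A column of a table $T$ is *shared* if it occurs in another current table, and *private* otherwise. The *key* of a row $r\in T$ is its restriction to the shared columns. Its *cost* $c(r)$ is the sum of $g_i(r_i)$ over the private columns. Fix $\lambda=1+\varepsilon/(4m)$.

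> **Thinning a table.** For each key, list the rows with that key as $r_1,\dots,r_s$ in order of nondecreasing cost, and compute the prefix sums $p_j=w(r_1)\oplus\dots\oplus w(r_j)$. Cut the list greedily into *runs*: a run starting at $r_a$ continues for as long as $p_j\approx_\lambda p_a$. Keep only the first row of each run, and give it the $\oplus$-sum of the weights in the run.

Since $\oplus$ is monotone, the sequence $p_1,\dots,p_s$ is monotone. Hence any two prefix sums in one run are within a factor $\lambda$ of each other.

> **Algorithm.**
> 1. Delete the input rows that occur in no row of $J$.
> 2. While more than one table remains, choose a leaf $T$ of the join tree and its neighbour $U$. Thin $T$, thin $U$, and replace the two by their join.
> 3. Return the value of the remaining one-table database.

Each round contracts an edge of the join tree, and the result is again a join tree.

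### Accuracy

**Lemma 3.** *Thinning one table changes the value of the database by a factor of at most $\lambda$.*

*Proof.* Let $T$ be the table. Let $P_k(t)$ be the $\oplus$-sum of the weights of its rows with key $k$ and cost at most $t$. A row of the full join consists of a row $y$ of the join of the other tables, together with a row $r\in T$ having the key $k(y)$ that $y$ prescribes. It satisfies the inequality exactly when $c(r)\le L-g(y)$. By distributivity,

$$\mathrm{val}=\bigoplus_y\ w(y)\otimes P_{k(y)}\big(L-g(y)\big).\tag{1}$$

Thinning affects only the functions $P_k$. Fix $k$ and $t$. If no row with key $k$ has cost at most $t$, then $P_k(t)=I_0$ both before and after thinning.

Otherwise these rows are $r_1,\dots,r_j$ for some $j$, and $P_k(t)=p_j$ before thinning. Afterwards, a run contributes its whole weight if it starts at or before $r_j$, and nothing otherwise. So $P_k(t)$ becomes $p_b$, where $r_b$ ends the run containing $r_j$. We have $p_b\approx_\lambda p_j$.

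Since $\otimes$ has bounded error, each term of (1) changes by a factor of at most $\lambda$. Since $\oplus$ introduces no error, so does their sum. ∎

The algorithm thins $2(m-1)$ times, and nothing else changes the value. Its output is therefore within a factor $\lambda^{2m}\le e^{\varepsilon/2}\le1+\varepsilon$ of $Q_\otimes$.

### Running time

**Lemma 4.** *Each thinning in the algorithm leaves at most $K=4+\log_\lambda\Delta$ rows per key.*

*Proof.* We first check that the prefix sums are submatrix values. A current table $T$ was built from a connected set $S$ of input tables. Let $J_S$ be the join of those tables after step 1, and let $A$ be the set of columns assigned to them. The rows $r\in T$ represent disjoint sets $X_r\subseteq J_S$, each consisting of tuples with the same key as $r$, such that

$$w(r)=\bigoplus_{x\in X_r}\ \bigotimes_{i\in A}F_i(x_i).\tag{2}$$

Indeed, initially $X_r=\{r\}$, and thinning unites the sets of a run. When rows $r$ and $u$ are joined, every tuple of $X_r$ joins with every tuple of $X_u$, because joining depends only on keys. The joined tuples form the new set, and distributivity gives (2).

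Every tuple of $J_S$ extends to a row of $J$. To see this, add the missing input tables one at a time along the tree. By step 1, the row already chosen in the adjacent table has a partner in the new table. By the join-tree property, this partner agrees with all the other chosen rows.

Thus, if $A\ne\emptyset$, every prefix sum is a submatrix value. If $A=\emptyset$, then $T$ has no private column, so each key has one row and the lemma is trivial.

Now fix a key. The prefix sums at the starts of its runs form a monotone sequence in which no two consecutive terms are within a factor $\lambda$. At most three terms lie in $\{0,+\infty,-\infty\}$. The others are within a factor $\Delta$ of one another, so there are at most $1+\log_\lambda\Delta$ of them. ∎

In each round, all shared columns of the leaf $T$ belong to $U$. So the shared columns of $T\bowtie U$ are among those of $U$, and by induction every table has at most $n$ keys.

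After thinning, $U$ therefore has at most $nK$ rows. Each of them prescribes a key of $T$, and so joins with at most $K$ rows of $T$. Hence no table ever has more than $nK^2$ rows.

A round consists of sorting and scanning such tables, which takes $O(dnK^2\log(nK))$ steps. There are $m-1$ rounds, and $K=O(\varepsilon^{-1}m\log\Delta)$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We reduce to counting, as in [1]. For a column $i$ and a value $a$, let $N_{i,a}$ be the number of rows $x\in J$ with $g(x)\le L$ and $x_i=a$. It suffices to take $a$ from one table containing column $i$, so there are at most $dn$ pairs $(i,a)$. Collecting equal terms gives

$$Q_\oplus=\bigoplus_{i,a}N_{i,a}*F_i(a).$$

Each $N_{i,a}$ is a SumProd query over $([0,\infty),+,\times,0,1)$: use the indicator of $a$ in column $i$ and the constant $1$ in the other columns. This semiring satisfies the hypotheses of Theorem 1. All submatrix values are integers between $0$ and $n^m$, so we may take $\Delta=n^m$.

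Theorem 1 gives $\widetilde N_{i,a}\approx_{1+\varepsilon}N_{i,a}$ in polynomially many steps. The estimate is a nonnegative integer, because weights are only added and multiplied. Return

$$\widetilde Q=\bigoplus_{i,a}\widetilde N_{i,a}*F_i(a),$$

computing each term by repeated doubling in $O(m\log n)$ steps. By repeatability, each term is within a factor $1+\varepsilon$ of the true term. Since $\oplus$ introduces no error, $\widetilde Q\approx_{1+\varepsilon}Q_\oplus$. ∎

## 5. Complements

Nothing in this section is needed for the proofs above.

### The aspect-ratio hypothesis is automatic for binary inputs

**Proposition 5.** *Fix a semiring as in Theorem 1. Suppose that all positive finite input values $F_i(a)$ lie in $[2^{-b},2^b]$, where $b\ge1$. Then every positive finite submatrix value $v$ satisfies $|\log v|=O(db+m\log n)$.*

*Proof.* Let $E=R\cap\{-\infty,0,1,+\infty\}$. Call $v$ *$\mu$-tame* if $v\approx_\mu e$ for some $e\in E$. Every element of $R$ is $\mu$-tame for some $\mu$. Since $E$ is finite, there is a constant $C$ such that $e\oplus e'$ and $e\otimes e'$ are $C$-tame for all $e,e'\in E$.

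By the two error hypotheses, a sum of two $\mu$-tame elements is $C\mu$-tame, and a product of a $\mu$-tame and a $\nu$-tame element is $C\mu\nu$-tame. So a product of at most $d$ input values is $(C2^b)^d$-tame. Summing at most $n^m$ such products in pairs shows that every submatrix value is $M$-tame, with $M=(C2^b)^dC^{\lceil m\log_2n\rceil}$. A positive finite $M$-tame number lies in $[1/M,M]$. ∎

### Finite precision

Suppose that the inputs are rational, and that $\oplus$ and $\otimes$ can be evaluated to $q$ significant bits in time polynomial in $q$ and the operand lengths. Round each result to $q$ significant bits, storing $0$ and $\pm\infty$ exactly.

By the induction that proves (2), a weight or sum of weights representing a set $X$ is computed by a formula with at most $(d+m)|X|\le(d+m)n^m$ leaves. By the error hypotheses, its total error factor is at most the product of the rounding factors in that formula. So a suitable $q=O(m\log n+\log(dm/\varepsilon))$ keeps every such value within a factor $\lambda^{1/4}$ of its exact value.

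Choose the runs using the rounded prefix sums. The exact prefix sums in a run are then within a factor $\lambda^{3/2}$, and those at the starts of consecutive runs are not within a factor $\lambda^{1/2}$. Thus Lemma 3 holds with $\lambda^{3/2}$ and Lemma 4 with $\lambda^{1/2}$. The total error factor is at most $\lambda^{3m}$, so running with $\varepsilon/2$ restores the guarantee. By Proposition 5, all numbers have polynomially many bits.

### SumSum in time nearly linear in $n$

For a fixed column $i$, attach to the join tree a one-column table listing its values. Assign column $i$ to this table, and never choose it as the leaf $T$. Its weights then matter only in the last round, where thinning leaves it unchanged. So the executions for different values $a$ differ only in the last join, and one execution yields all the $\widetilde N_{i,a}$.

The total is $O(md^2nK^2\log(nK))$ steps, with $K=O(\varepsilon^{-1}m^2\log n)$.

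### Cyclic joins

Suppose we are given a tree decomposition of fractional hypertree width $h$. For each bag, join the projections of the input tables onto that bag. Each resulting table has at most $n^h$ rows and can be computed in $\mathrm{poly}(m,d)\,n^h\log n$ steps [12, 13]. These tables form an acyclic join equal to $J$. Both theorems therefore apply with $n^h$ in place of $n$, and the number of bags in place of $m$. This recovers the dependence on $n^h$ in [1].
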